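\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\UD}{UD}
\newcommand{\eps}{\varepsilon}

\title[Non-dense images of polynomials on $2\times2$ matrices]{Non-dense images of polynomials on $2\times 2$ matrices come from the commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative polynomials; Kaplansky's problem; generic matrices; power-central polynomials}

\begin{document}
\begin{abstract}
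Kaplansky's problem asks which sets of matrices are images of noncommutative polynomials. Using a degeneration in a skew polynomial ring, we show that the image of any polynomial on $2\times2$ matrices over an infinite field is either Zariski-dense or has the same closure as the image of $F([x,y])$ for a univariate polynomial $F$. This answers a question of Kanel-Belov, Kunyavskii and Plotkin. Over algebraically closed fields of characteristic other than $2$, we determine all non-dense images exactly. We also describe, in every size prime to the characteristic, the polynomials whose values have only a one-parameter family of spectra.
\end{abstract}

\maketitle

\section{Introduction}

A problem attributed to Kaplansky asks for the possible sets of values of a noncommutative polynomial on a matrix algebra. Over finite fields it was solved by Chuang \cite{Chuang}. Over infinite fields, most work concerns multilinear polynomials, for which the L'vov--Kaplansky conjecture predicts that the set of values is a vector space; see the surveys \cite{KMRY,BM}. Much less is known when no homogeneity is assumed.

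Let $K$ be an infinite field of characteristic $p\geq0$ and write $M_n=M_n(K)$. Polynomials $f\in K\langle x_1,\ldots,x_m\rangle$ may have a constant term, denoted by $f(0)$. Closures are taken in the Zariski topology.

\begin{definition}
The \textbf{image} of $f$ on $M_n$ is $\im(f)=\{f(A_1,\ldots,A_m)\mid A_i\in M_n\}$. We call $f$ \textbf{central} if its image consists of scalar matrices.
\end{definition}

For $n=2$ and $K$ quadratically closed, Kanel-Belov, Malev and Rowen \cite{KMR12} showed that a non-dense image of a semi-homogeneous (that is, weighted homogeneous) polynomial has closure $\{0\}$, the scalars or $\mathfrak{sl}_2$. General polynomials give more. For instance, the values of $[x,y]+[x,y]^2$ have eigenvalues $t^2\pm t$. In the same way, $F([x,y])$ has a non-dense image for every $F\in K[t]$. Kanel-Belov, Kunyavskii and Plotkin asked whether these examples account for everything.

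\begin{question}[{\cite[Question 5(ii)]{KKP}}]\label{quest}
Let $K$ be quadratically closed and let $f$ be an arbitrary polynomial. Up to Zariski closure, is the image of $f$ on $M_2$ either all of $M_2$ or the image of some $F([x,y])$?
\end{question}

We show that the answer is yes, over every infinite field.

\begin{theorem}\label{thm:closure}
Let $f$ be a polynomial whose image on $M_2$ is not dense. Then there is an $F\in K[t]$ with $F(0)=f(0)$ such that the images of $f$ and $F([x,y])$ have the same closure.
\end{theorem}

We can also determine the images themselves. Suppose that $K$ is algebraically closed and $p\neq2$. For $F\in K[t]$, let $Y_F\subseteq M_2$ be the set of all matrices with eigenvalues $F(t),F(-t)$ for some $t\in K$, and put
\[
\Lambda_F=\{F(t)\mid t\in K,\ F(t)=F(-t)\}.
\]
The set $\Lambda_F$ is finite unless $F$ is even. For each $\lambda\in\Lambda_F$, the set $Y_F$ contains two conjugacy classes with double eigenvalue $\lambda$: the class $\{\lambda I\}$ and the class $J_\lambda$ of a Jordan block.

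\begin{theorem}\label{thm:exact}
Let $K$ be algebraically closed with $p\neq2$. The non-dense images of noncentral polynomials on $M_2$ are exactly the sets obtained as follows.
\begin{enumerate}
\item Choose $F\in K[t]$ with $K(F(t),F(-t))=K(t)$.
\item For each $\lambda\in\Lambda_F$, remove from $Y_F$ at most one of the classes $\{\lambda I\}$ and $J_\lambda$, but keep $\{F(0)I\}$.
\end{enumerate}
Each of these sets is the image of a polynomial in two variables.
\end{theorem}

The argument behind Theorem~\ref{thm:closure} works in every size. The closest earlier result is due to \v{S}penko \cite{Spenko}, who showed that a polynomial whose values lie in finitely many conjugacy classes up to scaling is power-central. The spectra of such values lie on a curve that is stable under scaling. We treat arbitrary curves. Let $\UD_n$ be the generic division algebra of degree $n$ in $m\geq2$ variables.

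\begin{theorem}\label{thm:general}
Let $K$ be algebraically closed with $p\nmid n$. Suppose that $f$ is noncentral on $M_n$ and that the characteristic polynomials of its values lie on an algebraic curve. Then $f=F(w)$ in $\UD_n$, where $F\in K[t]$ and $w^d$ is central for some divisor $d>1$ of $n$.
\end{theorem}

We do not classify the dense images on $M_2$, and our results do not decide the L'vov--Kaplansky conjecture. For closures, the first case left open is the following.

\begin{question}
Which hypersurfaces in $M_3$ are closures of images of polynomials?
\end{question}

\section{Generic matrices and skew polynomials}\label{sec:tools}

From now on $K$ is algebraically closed, except in the proof of Theorem~\ref{thm:closure}. We use the following classical facts of Amitsur and Procesi; see \cite{Procesi,Rowen}.

\begin{theorem}\label{thm:UD}
For $m\geq2$, the $K$-algebra generated by $m$ generic $n\times n$ matrices is a domain. Its ring of central fractions $\UD_n$ is a division algebra of degree $n$. The centre of $\UD_n$ is the field of conjugation-invariant rational functions on $M_n^m$.
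\end{theorem}

Let $\chi\colon M_n\to\mathbb A^n$ send a matrix to its characteristic polynomial.

\begin{definition}
The \textbf{spectral variety} $X(f)$ of $f$ is the closure of $\chi(\im(f))$. It is irreducible.
\end{definition}

\begin{definition}
Let $d$ be a divisor of $n$ with $p\nmid d$, let $\mu_d\subseteq K$ be the group of $d$-th roots of unity, and let $F\in K[t]$ be nonconstant. The associated \textbf{cyclic curve} is
\[
C_d(F)=\Big\{\prod_{\eps\in\mu_d}(T-F(\eps t))^{n/d}\ \Big|\ t\in K\Big\}\subseteq\mathbb A^n.
\]
The pair $(d,F)$ is \textbf{reduced} if the polynomials $F(\eps t)$, for $\eps\in\mu_d$, generate the field $K(t)$ over $K$.
\end{definition}

Being the image of $\mathbb A^1$ under a nonconstant polynomial map, $C_d(F)$ is a closed irreducible curve.

\begin{lemma}\label{lm:reduced}
Suppose that $p\nmid n$.

(a) For every pair $(d,F)$ there is a reduced pair $(d_1,F_1)$ with $C_d(F)=C_{d_1}(F_1)$ and $F_1(0)=F(0)$.

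(b) If $(d,F)$ is reduced, then the $F(\eps t)$ are pairwise distinct and the function field of $C_d(F)$ is $K(t^d)$. In particular, the affine line with coordinate $t^d$ is the normalization of $C_d(F)$.
\end{lemma}
\begin{proof}
(a) The field $L$ generated by the $F(\eps t)$ contains a nonconstant polynomial. By the polynomial form of L\"uroth's theorem, $L=K(r)$ and $L\cap K[t]=K[r]$ for some $r\in K[t]$. We may assume that $r(0)=0$. The substitution $t\mapsto\eps t$ preserves $K[r]$, so it acts on $r$ by an affine map. Evaluating at $t=0$ gives $r(\eps t)=\psi(\eps)r(t)$ for a character $\psi$ of $\mu_d$. Write $\psi(\mu_d)=\mu_{d_1}$ and $F=F_1(r)$. Then $F(\eps t)=F_1(\psi(\eps)r)$, and $(d_1,F_1)$ has the required properties.

(b) Let $E\subseteq K(t^d)$ be the function field of the curve. Let $Q(T)$ be the monic polynomial whose roots are the distinct elements among the $F(\eps t)$. The group $\mu_d$ permutes these roots transitively, so $\deg Q$ divides $d$, and $E$ is generated by the coefficients of $Q^{n/\deg Q}$. The exponent is invertible in $K$, so $Q\in E[T]$. Since the pair is reduced, $K(t)$ is the splitting field of $Q$ over $E$.

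The Galois group $\Gamma$ contains $\mu_d$ and acts faithfully and transitively on the roots of $Q$. These roots are nonconstant polynomials, so $\Gamma$ fixes the point $t=\infty$ and consists of affine substitutions. The translations in $\Gamma$ form a normal subgroup, which is trivial if $p=0$. If $p>0$, it is a $p$-group and fixes a root, because $p\nmid\deg Q$. By normality it then fixes every root, so it is again trivial.

Hence $\Gamma$ is cyclic. A faithful transitive action of an abelian group is regular, so $d\leq|\Gamma|=\deg Q\leq d$. Thus $\deg Q=d$, $\Gamma=\mu_d$ and $E=K(t^d)$.
\end{proof}

Next we introduce the ring in which the degeneration takes place. Let $V=K^n$ have basis $(e_k)_{k\in\mathbb Z/n}$ and let $\sigma$ be a cyclic permutation of this basis.

\begin{definition}
Let $R=K[V][z;\sigma]$ be the \textbf{skew polynomial ring}. Its elements are the finite sums $\sum_{i\geq0}\varphi_iz^i$, where the $\varphi_i$ are polynomial functions on $V$, and its multiplication is determined by $z\varphi=(\varphi\circ\sigma)z$.
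\end{definition}

Let $S\in M_n$ be the matrix with $Se_k=e_{k-1}$, so that $S\diag(a_k)_k=\diag(a_{k+1})_kS$. For all $P\in V$ and $c\in K$ we get a homomorphism
\[
\rho_{P,c}\colon R\to M_n,\qquad \varphi\mapsto\diag\big(\varphi(\sigma^kP)\big)_k,\qquad z\mapsto cS.
\]

\begin{lemma}\label{lm:lift}
Suppose that $f$ is not constant on $M_n$. Then there is a nonzero $g\in Rz$ such that
\[
f(0)I+\rho_{P,c}(g)\in\im(f)\qquad\text{for all }P\in V\text{ and }c\in K.
\]
\end{lemma}
\begin{proof}
The $\sigma$-orbit of $e_0$ has $n$ points, so $\rho_{e_0,1}$ maps $K[V]$ onto the diagonal matrices. Every matrix has the form $D_1S+\cdots+D_nS^n$ with the $D_i$ diagonal. Hence $\rho_{e_0,1}(Rz)=M_n$.

Choose $A_1,\ldots,A_m$ with $f(A_1,\ldots,A_m)\neq f(0)I$, and lift them to $r_1,\ldots,r_m\in Rz$. Then $g=f(r_1,\ldots,r_m)-f(0)$ is a nonzero element of the two-sided ideal $Rz$. It has the stated property because each $\rho_{P,c}$ is a homomorphism.
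\end{proof}

The idea of the proof is now as follows. Rescaling $P$ and $c$ keeps us inside $\im(f)$. We choose the rescaling so that all terms of $g$ tend to zero, except those on one extremal ray of the cone spanned by the exponents. The surviving terms are powers of a single monomial. So the limit is a univariate polynomial in one matrix, whose eigenvalues we can compute.

Both ingredients have a history. Leading terms in twisted polynomial and series rings go back to Amitsur's work on generic division algebras \cite{Amitsur}. Substitutions built from a cyclic shift are used in \cite{KMR16} to show that the image of a noncentral multilinear polynomial contains a weighted cyclic permutation matrix.

\section{The limit in arbitrary size}

The next statement drives everything that follows. It holds in every characteristic.

\begin{proposition}\label{prop:limit}
Suppose that $f$ is not constant on $M_n$. Then $X(f)$ contains a cyclic curve $C_d(F)$ with $F(0)=f(0)$. In particular, if $\dim X(f)\leq1$, then $X(f)=C_d(F)$.
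\end{proposition}
\begin{proof}
Let $n'$ be the largest divisor of $n$ with $p\nmid n'$. Choose linear coordinates $\xi_1,\ldots,\xi_n$ on $V$ in which $\sigma$ is triangular:
\[
\xi_j\circ\sigma=\zeta_j\xi_j+\sum_{l>j}c_{jl}\xi_l,\qquad \zeta_j\in\mu_{n'}.
\]
Write the element from Lemma~\ref{lm:lift} as $g=\sum g_{\alpha,i}\,\xi^\alpha z^i$. Every exponent $(\alpha,i)$ that occurs has $i>0$.

\textit{Step a: the weights.}
Choose integers $0<\omega_1<\cdots<\omega_n$ such that the linear form $\omega$ takes distinct integer values on the finitely many distinct vectors $\alpha/i$ occurring in $g$. Let $e$ be the least of these values. Then $\omega\cdot\alpha-ei\geq0$ for every exponent of $g$. Equality holds for at least one exponent, and all exponents with equality are positive multiples of one primitive integer vector $(\gamma,b)$ with $b>0$.

\textit{Step b: the limit.}
For $\tau\in K^\times$, let $\delta_\tau$ be the automorphism of $V$ that multiplies the coordinate $\xi_j$ by $\tau^{\omega_j}$. Put $\sigma_\tau=\delta_\tau^{-1}\sigma\delta_\tau$. Then
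\[
\xi_j\circ\sigma_\tau=\zeta_j\xi_j+\sum_{l>j}c_{jl}\tau^{\omega_l-\omega_j}\xi_l.
\]
So $\sigma_\tau$ is polynomial in $\tau$, and $\sigma_0$ is diagonal with entries $\zeta_j$. Let $P$ be the point with $\xi_j(P)=1$ for all $j$. For $c\in K$ we have
\begin{equation}\label{eq:family}
\rho_{\delta_\tau P,\,\tau^{-e}c}(g)=\sum_{\alpha,i}g_{\alpha,i}\,\tau^{\omega\cdot\alpha-ei}\,c^i\diag\big(\xi^\alpha(\sigma_\tau^kP)\big)_k\,S^i.
\end{equation}
The right-hand side is polynomial in $\tau$. Put $\zeta=\prod_j\zeta_j^{\gamma_j}$ and $Z=\diag(\zeta^k)_k$. At $\tau=0$, the right-hand side of \eqref{eq:family} equals
\[
\sum_{l\geq1}g_{l\gamma,lb}\,c^{lb}Z^lS^{lb}.
\]
Let $\Omega=ZS^b$. Since $SZ=\zeta ZS$, we have $\Omega^l=\zeta^{b\binom l2}Z^lS^{lb}$. Define
\[
F(t)=f(0)+\sum_{l\geq1}\zeta^{-b\binom l2}g_{l\gamma,lb}\,t^l.
\]
This polynomial is nonconstant, and $F(c^b\Omega)$ lies in the closure of $\im(f)$ for every $c\in K$.

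\textit{Step c: the eigenvalues.}
Let $\eta$ generate $\mu_{n'}$ and put $H=\diag(\eta^k)_k$. Let $\mu_d\subseteq\mu_{n'}$ be the group generated by $\zeta$ and $\eta^b$. We have
\[
S\Omega S^{-1}=\zeta\Omega\qquad\text{and}\qquad H^{-1}\Omega H=\eta^b\Omega.
\]
So the multiset of eigenvalues of $\Omega$ is stable under multiplication by $\mu_d$.

On the other hand, $Z^d=I$, so $\Omega^d$ is a nonzero multiple of $S^{bd}$. From $\eta^{bd}=1$ we get $n'\mid bd$. Hence $S^{bd}$ is the identity if $p=0$ and has $p$-power order otherwise; in both cases it is unipotent. So all eigenvalues of $\Omega$ have the same nonzero $d$-th power.

The eigenvalues of $\Omega$ therefore form one coset of $\mu_d$, each with multiplicity $n/d$. As $c$ runs through $K$, the point $\chi(F(c^b\Omega))$ runs through $C_d(F)$.
\end{proof}

\begin{remark}\label{rem:field}
Let $n=2$ and suppose that $f$ has coefficients in an infinite subfield $K_0\subseteq K$. Then we can take $F\in K_0[t]$. Indeed, the $A_i$ in Lemma~\ref{lm:lift} can be chosen over $K_0$ by density. Their lifts and the coordinates $\xi_j$ can then be chosen over $K_0$ as well, and $\zeta_j=\pm1$.
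\end{remark}

We now prove Theorem~\ref{thm:general} in a more precise form.

\begin{proposition}\label{prop:curve}
Suppose that $p\nmid n$, that $f$ is noncentral on $M_n$ and that $\dim X(f)\leq1$. Then there is a reduced pair $(d,F)$ with $d>1$ and $F(0)=f(0)$ such that

(a) $\chi(\im(f))=C_d(F)$, and

(b) $f=F(w)$ for some $w\in\UD_n$ with $w^d$ central.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:limit} and Lemma~\ref{lm:reduced}(a), we have $X(f)=C_d(F)$ for a reduced pair with $F(0)=f(0)$. The dominant morphism $\chi\circ f\colon M_n^m\to C_d(F)$ lifts uniquely to the normalization. By Lemma~\ref{lm:reduced}(b), the lift is a nonconstant polynomial function $s\colon M_n^m\to K$, the pullback of the coordinate $t^d$. Such a function is surjective, which proves (a).

By uniqueness of the lift, $s$ is invariant under conjugation. So it is a central element of $\UD_n$, transcendental over $K$. Define $Q$ by
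\[
Q(t^d,T)=\prod_{\eps\in\mu_d}(T-F(\eps t)).
\]
The Cayley--Hamilton theorem gives $Q(s,f)^{n/d}=0$, and so $Q(s,f)=0$ in the division algebra $\UD_n$.

The element $F(t)$ has $d$ distinct conjugates over $K(t^d)$. Hence $Q(t^d,T)$ is its minimal polynomial and $K(t)=K(t^d)[F(t)]$. So there is a $K$-algebra homomorphism $K(t)\to\UD_n$ sending $t^d\mapsto s$ and $F(t)\mapsto f$. The image $w$ of $t$ satisfies (b). Finally, $d>1$ because $f$ is noncentral.
\end{proof}

\section{The images on \texorpdfstring{$2\times2$}{2x2} matrices}

We now take $n=2$ and answer Question~\ref{quest}.

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Here $K$ is any infinite field. Since $M_2(K)^m$ is dense in $M_2(\overline K)^m$, we may compute closures over $\overline K$, provided that we find $F$ in $K[t]$. If $f$ is constant on $M_2$, take $F=f(0)$. If $f$ is central and nonconstant, take $F=f(0)+t^2$. So assume that $f$ is noncentral.

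On the nonscalar $2\times2$ matrices, $\chi$ is a smooth surjection onto $\mathbb A^2$, and each fibre is a single conjugacy class. So the nonscalar matrices with characteristic polynomial in $X(f)$ form an irreducible variety. The nonscalar values of $f$ are dense both in this variety and in $\im(f)$. Hence the closure of the image of a noncentral polynomial is determined by its spectral variety. In particular, $X(f)\neq\mathbb A^2$.

By Proposition~\ref{prop:limit} and Remark~\ref{rem:field}, we have $X(f)=C_d(F)$ with $F\in K[t]$ and $F(0)=f(0)$.

Suppose that $p\neq2$. By Proposition~\ref{prop:curve} and Lemma~\ref{lm:reduced}(b), a general value of $f$ has two distinct eigenvalues. So $d=2$ and $F$ is not even. The values of $[x,y]$ have eigenvalues $\pm t$, and every $t$ occurs. Thus $F([x,y])$ is noncentral with spectral variety $C_2(F)=X(f)$.

Suppose that $p=2$. Then $d=1$, so $X(f)$ is the line of all polynomials $(T-\lambda)^2$. This is also the spectral variety of the noncentral polynomial $f(0)+[x,y]$, so we may replace $F$ by $f(0)+t$.
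\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $f$ be noncentral with non-dense image. As in the previous proof, $\dim X(f)\leq1$. By Proposition~\ref{prop:curve}, we have $\chi(\im(f))=C_2(F)$ for a reduced pair $(2,F)$ with $F(0)=f(0)$. The image is stable under conjugation, lies in $Y_F$, meets every fibre of $\chi$ over $C_2(F)$, and contains $F(0)I$. So it has the stated form.

Conversely, let $Y\subseteq Y_F$ be a set as in the theorem. We construct a polynomial with image $Y$. Write
\[
F(t)=a(t^2)+t\,c(t^2).
\]
Then $c\neq0$ and $\Lambda_F=\{a(r)\mid r\,c(r)=0\}$. Divide the nonzero roots $r$ of $c$ into three sets:
\begin{itemize}
\item $r\in R_0$ if the class $J_{a(r)}$ was removed;
\item $r\in R_1$ if the class $\{a(r)I\}$ was removed;
\item $r\in R_2$ if neither was removed.
\end{itemize}
If $J_{F(0)}$ was removed, put $e=1$ and $k=0$. Otherwise, put $e=0$ and let $k\geq0$ be the order of vanishing of $c$ at $0$.

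\textit{Step a: two anticommuting polynomials.}
Let $u_0=[x,y]$ and $v_0=[x,u_0]$. On $M_2$ both are traceless, so $\alpha=u_0^2$ and $\beta=v_0^2$ are central. Moreover, $u_0v_0+v_0u_0=[x,u_0^2]=0$. Every pair of invertible anticommuting matrices $u_0,v_0$ occurs: take $x=\frac12v_0u_0^{-1}$ and $y=\frac12x^{-1}u_0$. So $(\alpha,\beta)$ takes every value in $(K^\times)^2$. Put
\[
u=\alpha\beta u_0,\qquad v=\alpha\beta v_0,\qquad A=u^2=\alpha^3\beta^2,\qquad B=v^2=\alpha^2\beta^3.
\]
Then $(A,B)$ also takes every value in $(K^\times)^2$. At each point of $M_2^2$, either $u=v=0$, or $u$ and $v$ are invertible and anticommute. In the latter case they have no common eigenvector.

\textit{Step b: the polynomial.}
Define
\[
h=\prod_{r\in R_2}(A^{2e+1}-r),\qquad q=A+h^2B,\qquad w_\pm=q^e(u\pm hv),\qquad s=q^{2e+1}.
\]
Then $w_+^2=w_-^2=s$. For each $r\in R_1\cup R_2$, fix a square root $\sqrt r$ and let $m_r$ be the multiplicity of $r$ as a root of $c$. Define univariate polynomials
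\[
G(t)=\prod_{r\in R_1\cup R_2}(t-\sqrt r)^{m_r},\qquad N(t)=\prod_{r\in R_1\cup R_2}(r-t)^{m_r},\qquad \tilde c(t)=\frac{c(t)}{t^kN(t)}.
\]
Note that $G(t)G(-t)=N(t^2)$. Let $L=\cdots w_-w_+w_-$ be the alternating product of $k$ factors ending in $w_-$, and let $L'$ be the reversed product. For $k=0$ both are $1$. Then $LL'=s^k$. Set
\begin{equation}\label{eq:f}
f=a(s)+\tilde c(s)\,L\,G(w_-)\,w_+\,G(-w_-)\,L'\ \in K\langle x,y\rangle.
\end{equation}

The central polynomial $s$ is nonconstant, so it takes every value in $K$. On the dense set where $s^kN(s)\neq0$, the matrix $f$ is the conjugate of $a(s)+c(s)w_+=F(w_+)$ by $L\,G(w_-)$. Therefore
\[
\chi(f)=(T-a(s))^2-s\,c(s)^2
\]
everywhere, and $\chi(\im(f))=C_2(F)$. It remains to decide where $f$ is scalar on the fibres $s=r$ with $r\,c(r)=0$.

\textit{Step c: the fibres $s=r\neq0$.}
Here $u,v,L,L'$ are invertible and $q\neq0$. If $r\in R_0$, then $\tilde c(r)=0$, so $f=a(r)I$ on the whole fibre.

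Let $r\in R_1\cup R_2$. Then $\tilde c(r)\neq0$, $G(\sqrt r)=0$ and $G(-\sqrt r)\neq0$. So $G(w_-)$ and $G(-w_-)$ are nonzero multiples of $w_--\sqrt r$ and $w_-+\sqrt r$, respectively. Hence $f$ is scalar if and only if
\[
(w_--\sqrt r)\,w_+\,(w_-+\sqrt r)=0,
\]
that is, if and only if $w_+$ preserves the $\sqrt r$-eigenline of $w_-$. This holds when $h=0$, since then $w_+=w_-$. It fails when $h\neq0$, since $u$ and $v$ have no common eigenvector.

If $h=0$, then $s=A^{2e+1}\in R_2$. So for $r\in R_1$, the fibre gives only the class $J_{a(r)}$. For $r\in R_2$, it gives both classes. To get the scalar, choose $A$ with $A^{2e+1}=r$ and any $B\neq0$. To get $J_{a(r)}$, fix $q_0$ with $q_0^{2e+1}=r$, choose $A\notin\{0,q_0\}$ with $h\neq0$, and take $B=(q_0-A)/h^2$.

\textit{Step d: the fibre $s=0$.}
At $x=y=0$ we get $f=F(0)I$. If $e=1$, then $w_\pm=0$ on the whole fibre, so this is the only value.

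Let $e=0$. Choose $A\neq0$ with $h\neq0$ and take $B=-A/h^2$. Then
\[
w_\pm^2=0\qquad\text{and}\qquad w_+w_-+w_-w_+=4A\neq0.
\]
So $w_\pm\neq0$ and $w_\pm w_\mp w_\pm=4Aw_\pm$, and every alternating product of odd length is nonzero. Also $\tilde c(0)\neq0$ and $G(0)\neq0$.

If $k=0$, the second summand in \eqref{eq:f} is nonzero because $G(\pm w_-)$ is invertible. If $k>0$, then $L\,G(w_-)=G(0)L$ and $G(-w_-)L'=G(0)L'$. The second summand is then a nonzero multiple of the alternating product $Lw_+L'$. In both cases $f\in J_{F(0)}$.

So each fibre gives exactly those classes of $Y$ that have the corresponding characteristic polynomial. Hence $\im(f)=Y$.
\end{proof}

\begin{remark}
The closure does not determine the image. For $F=t^3+t^2-t$ we have $\Lambda_F=\{0,1\}$, and Theorem~\ref{thm:exact} gives six images with closure $Y_F$. Two of them contain the Jordan block with eigenvalue $1$ but not the identity matrix. For $F([x,y])$ itself the opposite happens.
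\end{remark}

\begin{remark}
Theorem~\ref{thm:closure} fails for noncommutative rational functions. The values of $xyx^{-1}y^{-1}$ are dense in $\mathrm{SL}_2$, whereas $F(t)F(-t)=1$ forces $F$ to be constant.
\end{remark}

\begin{remark}
Let $n\neq p$ be prime. A noncentral polynomial $f$ generates a separable maximal subfield of $\UD_n$, so its general value has distinct eigenvalues. Hence
\[
\dim\im(f)=n^2-n+\dim X(f)\geq n^2-n+1.
\]
If equality holds, Theorem~\ref{thm:general} gives a noncentral $w\in\UD_n$ with $w^n$ central, so $\UD_n$ is cyclic. Conversely, if $\UD_n$ is cyclic, then such a $w$ exists, and clearing its central denominator gives a polynomial for which equality holds. So $\UD_n$ is cyclic if and only if some polynomial, homogeneous or not, has an image of dimension $n^2-n+1$.
\end{remark}

\end{document}
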